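\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\APT}{\mathrm{APT}}
\newcommand{\phiin}{\phi_{\mathrm{in}}}
\newcommand{\phiout}{\phi_{\mathrm{out}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sketch}{\textsc{Sketch}}
\renewcommand{\hat}{\widehat}

\title{A Differentially Private Sparsification and Clustering Algorithm\\ for Fully Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

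\begin{document}
\maketitle

\begin{abstract}
We consider differentially private (DP) algorithms for graphs that change by arbitrary edge insertions and deletions, where an answer is published after every change. We give a polynomial-time $(\eps,\delta)$-DP algorithm that publishes, at each of $T$ steps, a synthetic graph whose Laplacian matches the current one up to a factor $1\pm\gamma$ and an additive spectral error polylogarithmic in $n$ and $T$. In particular, every cut has additive error $\widetilde O(n/\eps)$ at every time. This bound was only recently reached in polynomial time for a single static graph, by Eli\'a\v{s} et al.\ [2026]. With deletions, the best worst-case bound we know of was $\widetilde O(n^{3/2}/\eps)$. As a consequence, we recover the clusters whenever the current graph is well-clustered, with no balance assumption. Our method turns an amortized bound on privacy loss into a worst-case one, and it also gives an analogous theorem for every family of counting queries. Hiding $\kappa$ changes to an edge multiplies the additive error by $\sqrt\kappa$, and we show that this is necessary.
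\end{abstract}

\section{Introduction}

Spectral methods cluster a graph by looking only at its Laplacian, and their success is usually explained in terms of conductance. Let $G=(V,E)$ be an undirected graph on $n$ vertices with degrees $d_G(u)$, and let $\vol_G(S)=\sum_{u\in S}d_G(u)$. A set $C\subseteq V$ has outer and inner conductance
\[
\Phi_{\mathrm{out}}(G,C)=\frac{|E(C,V\setminus C)|}{\vol_G(C)},\qquad
\Phi_{\mathrm{in}}(G,C)=\min_{\substack{S\subseteq C\\ 0<\vol_G(S)\le \vol_G(C)/2}}\frac{|E(S,C\setminus S)|}{\vol_G(S)} .
\]

\begin{definition}[Well-clustered graph, after \citealp{OT14}]
$G$ is \emph{$(k,\phiin,\phiout)$-clusterable}, where $\phiin,\phiout\in[0,1]$, if $V$ has a partition $\{C_i\}_{i\in[k]}$ with $\Phi_{\mathrm{in}}(G,C_i)\ge\phiin$ and $\Phi_{\mathrm{out}}(G,C_i)\le\phiout$ for all $i$. We call it a \emph{ground truth partition}.
\end{definition}

\citet{HFP24} showed that balanced clusters of this kind can be recovered under edge differential privacy (DP). The wider aim of their work is to make spectral methods in general available under privacy. The most direct way to do so is to publish one private synthetic graph and to run non-private algorithms on it. For the cuts of a static graph this is now possible: \citet{EKK26} achieve relative error $\gamma$ and additive error $\widetilde O(n/(\gamma\eps))$ in polynomial time.

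However, friendship, contact and communication networks are not static, and their edges disappear as well as appear. In the \emph{continual release} model \citep{DNPR10,CSS11,FHO21}, an algorithm receives simple graphs $G_1,\dots,G_T$ on $V$ one at a time, and must answer for $G_t$ before it sees $G_{t+1}$. We allow any number of insertions and deletions between consecutive graphs. The whole sequence of answers must be private.

\begin{definition}[Neighboring sequences]\label{def:neighbor}
Let $G_0=G_0'$ be empty. Sequences $(G_t)$ and $(G'_t)$ are \emph{$\kappa$-neighboring} if they agree on all vertex pairs except one pair $e$, and $\one[e\in G_t]-\one[e\in G'_t]$ changes value at most $\kappa$ times as $t$ runs from $0$ to $T$.
\end{definition}

The case $\kappa=2$ covers the usual \emph{event-level} privacy, which hides the presence of an edge during an arbitrarily long interval. The case $\kappa=T$ is \emph{item-level} privacy.

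If edges are only inserted, one can add up $O(\log T)$ static releases. With deletions one would have to subtract releases, and relative error does not survive subtraction: it is then proportional to edges that no longer exist. Recomputing at every step is no remedy, since it exposes a long-lived edge $T$ times. To our knowledge, the best worst-case guarantee with deletions was that of keeping a private counter for every pair. This has spectral error $\widetilde O(\sqrt n/\eps)$ and cut error $\widetilde O(n^{3/2}/\eps)$. Our main result removes the factor $\sqrt n$. Below, $L_G$ is the Laplacian of $G$.

\begin{theorem}\label{thm:main}
Let $\eps,\gamma\in(0,1]$, $\delta,\beta\in(0,1/2]$ and $\kappa\ge1$. There is a polynomial-time continual release algorithm that is $(\eps,\delta)$-DP for $\kappa$-neighboring sequences and outputs graphs $H_1,\dots,H_T$ with nonnegative weights. For every input sequence, with probability at least $1-\beta$,
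\begin{equation}\label{eq:main}
(1-\gamma)L_{G_t}-\tau I\ \preceq\ L_{H_t}\ \preceq\ (1+\gamma)L_{G_t}+\tau I\qquad\text{for all }t\in[T],
\end{equation}
where
\[
\tau=O\left(\frac{\sqrt\kappa\,\log(1/\delta)}{\eps\,\gamma^4}\cdot\log^{18}\frac{nT}{\gamma\beta}\right).
\]
\end{theorem}

Thus every cut $(S,V\setminus S)$ is preserved at all times up to a factor $1\pm\gamma$ and an additive term $\tau\min\{|S|,n-|S|\}$. Running an approximation algorithm on $H_t$ gives fully dynamic private algorithms for maximum cut, minimum bisection and multiway cut, with essentially the non-private ratio and additive error $\widetilde O(n/\eps)$ for $\kappa=2$ and fixed $\gamma$. One may also reduce $H_t$ to $O(n/\gamma^2)$ edges \citep{BSS12}, at the price of constant factors in $\gamma$ and $\tau$. The relative error cannot be dropped, because purely additive cut error is $\Omega(n^{3/2})$ already for $T=1$ \citep{EKKL20}. We have not optimized the powers of $\gamma$ and of the logarithm.

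For well-clustered graphs we obtain the following.

\begin{theorem}\label{thm:cluster}
Let $\tau$ be as in Theorem~\ref{thm:main} with $\gamma=1/2$. There is an absolute constant $c_0>0$ and a polynomial-time algorithm with the same privacy guarantee that, given $k$, outputs a $k$-partition $\{\hat C_i\}$ at every time. With probability at least $1-\beta$, the following holds for all $t$. Suppose $G_t$ is $(k,\phiin,\phiout)$-clusterable, its ground truth partition satisfies $\vol_{G_t}(C_i)\ge d|C_i|$ for all $i$, and $\zeta:=k(\phiout+\tau/d)/\phiin^2\le c_0$. Then for some permutation $\pi$,
\[
\vol_{G_t}\bigl(\hat C_{\pi(i)}\triangle C_i\bigr)=O(\zeta)\cdot\vol_{G_t}(C_i)\qquad\text{for all }i\in[k].
\]
\end{theorem}

For $d\ge\tau/\phiout$ the misclassification ratio is $O(k\phiout/\phiin^2)$. \citet{HFP24} obtain $O(k^4c^{-2}\phiout/\phiin^2)$ for one static graph whose clusters have volume at least $c\,\vol_G(V)/k$. Their density condition is incomparable with ours.

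\paragraph{Our approach.}
We first build a private data structure that may \emph{eject} edges, meaning that it stops representing them. Each edge enters only polylogarithmically many private computations, and over the whole run at most half of the inserted edges are ejected. At a given moment, the ejected edges may well be the entire graph. But they form another fully dynamic input of at most half the total size, so we pass them to a second copy of the structure, and so on. After $O(\log(nT))$ such \emph{generations} nothing is left. The route of an edge depends only on that edge and on previously released values, so the privacy costs of the generations simply add.

Inside a generation, edges are grouped into blocks that only lose edges. The Laplacian of a block is known up to a small multiple of its \emph{initial} degrees. We keep the block partitioned into expanders with respect to these initial degrees, which makes the error small relative to the \emph{current} Laplacian. When deletions open a sparse cut, we split along it and eject the few edges that still cross.

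The use of generations is not specific to graphs. Consider sets $D_1,\dots,D_T$ in a finite universe $\cX$, with neighbors as in Definition~\ref{def:neighbor}. For $h:\cX\to\R$ and $q\subseteq\cX$, write $h(q)=\sum_{x\in q}h(x)$.

\begin{theorem}\label{thm:queries}
Let $\cQ$ be any family of subsets of $\cX$, let the parameters be as in Theorem~\ref{thm:main}, and put $\Lambda=\log(|\cX|T/(\gamma\beta))$. There is a continual release algorithm, $(\eps,\delta)$-DP for $\kappa$-neighboring sequences, that outputs $h_t:\cX\to\R_{\ge0}$ such that with probability at least $1-\beta$, for all $t\in[T]$ and $q\in\cQ$,
\[
\bigl|h_t(q)-|D_t\cap q|\bigr|\le\gamma|D_t\cap q|+O\left(\frac{\sqrt\kappa\,\log(1/\delta)}{\eps\gamma}\,\Lambda^2(\Lambda+\log|\cQ|)\right).
\]
Its running time is polynomial in $|\cX|,|\cQ|,T,1/\gamma$ and $\log(1/\beta)$.
\end{theorem}

For example, this gives additive error $\widetilde O(n/(\gamma\eps))$, in exponential time, for all cuts of a fully dynamic directed graph or hypergraph of constant rank.

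Finally, we show that the dependence on $\kappa$ and $\eps$ is the right one.

\begin{theorem}\label{thm:lower}
Let $\eps\le1$, $\delta\le1/(200n)$, $\kappa\in[T]$ and $\tau>0$. Suppose an algorithm is $(\eps,\delta)$-DP for $\kappa$-neighboring sequences and, on every input, satisfies \eqref{eq:main} with $\gamma=1/2$ with probability at least $19/20$. Then $\lceil20\tau\rceil\ge\min\{n,\sqrt\kappa/(80\eps)\}$.
\end{theorem}

The empty graph achieves $\tau=n$. Hence for fixed $\gamma\le1/2$ and such $\delta$, the optimal $\tau$ is $\min\{n,\sqrt\kappa/\eps\}$ up to factors polylogarithmic in $nT/\delta$, as soon as this minimum exceeds a constant.

\subsection{Related work}

Private cut release for \emph{static} graphs goes back to \citet{GRU12} and \citet{BBDS12}. With relative error allowed, the additive error in polynomial time was reduced to $n^{5/4+o(1)}$ by \citet{ACD25}, to $n^{13/12+o(1)}$ by \citet{FLP26}, and to $\widetilde O(n)$ by \citet{EKK26}; see also \citet{LM26}. Our contribution is the treatment of deletions. Section~\ref{sec:sketch} proves a static estimate in the form that this requires. It follows \citet{EKK26} in using a log-determinant-regularized SDP to generate queries for multiplicative weights \citep{HR10}. Stability of regularized SDPs also underlies \citet{Chen23} and \citet{HFP24}, and releasing Gaussian samples with a data-dependent covariance is due to \citet{BBDS12}. Absorbing privacy noise inside expanders is the idea of \citet{ACD25}.

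Under \emph{continual release}, cuts and Laplacians were studied with additive error of order $\sqrt n$ per vertex by \citet{UUA21} and \citet{FHU23}. \citet{RS25} prove polynomial lower bounds on the additive error for several fully dynamic graph statistics. \citet{QY25} view items as time intervals and give a general reduction for fully dynamic linear queries, with error governed by the current size of the whole data set. In Theorem~\ref{thm:queries} it is governed by the current answer to the query, as in the static result of \citet{GGK25}. A square-root dependence on the number of changes to an item appears in \citet{JKR23} for counting distinct elements.

Our blocks combine the logarithmic method \citep{BS80} with recursive sparse cuts \citep{KVV04}. Non-private dynamic sparsifiers use a similar combination \citep{BBG22}. There an amortized bound on the work suffices, whereas privacy needs a bound for every edge. Charging privacy loss to individual records, and retiring a record whose budget is spent, is due to \citet{FZ21}, \citet{KMS21} and \citet{CL23}.

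\section{Preliminaries}\label{sec:prelim}

We assume $n\ge3$ and identify a graph with its edge set. We write $A_G$, $D_G$ and $L_G=D_G-A_G$ for its adjacency, degree and Laplacian matrices. The notation $\pm X\preceq Y$ means $-Y\preceq X\preceq Y$. For vertex weights $w$, let $w(S)=\sum_{u\in S}w_u$ and $W=\Diag(w)$. The input sequence is fixed in advance. As is customary, we describe algorithms with exact Gaussian samples and exact solutions of convex programs. Our programs can be solved to exponentially small error in polynomial time.

\subsection{Differential privacy}

\begin{definition}[Differential privacy, \citealp{DMNS06}]
An algorithm is \emph{$(\eps,\delta)$-DP} if for any two neighboring inputs, the laws $\Pr$ and $\Pr'$ of its entire output satisfy $\Pr[S]\le e^\eps\Pr'[S]+\delta$ for every event $S$.
\end{definition}

A \emph{record} of the input is a pair $(e,[a,b])$, where $[a,b]$ is a maximal time interval during which $e$ is present. It is \emph{live} during $[a,b]$ and \emph{expired} afterwards. Our algorithms do not need to know $b$ in advance. For two neighboring inputs, a record is \emph{exceptional} if it belongs to exactly one of them.

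\begin{lemma}\label{lem:records}
Two $\kappa$-neighboring inputs have at most $2\kappa$ exceptional records, all with the same $e$.
\end{lemma}

Throughout, we fix
\[
\alpha=1+2\eps^{-1}\ln(1/\delta).
\]
We use the following form of R\'enyi composition \citep{Mir17,FZ21}.

\begin{lemma}[Composition]\label{lem:comp}
Suppose an algorithm's output is a function of a transcript $O_1,O_2,\dots$ of bounded length. On two inputs, let $p_i,p_i'>0$ be the densities of $O_i$ given $O_1,\dots,O_{i-1}$. Suppose there are \emph{costs} $c_i=c_i(O_1,\dots,O_i)\ge0$ such that
\[
\E_{O_i\sim p_i'}\bigl[(p_i/p_i')^\alpha e^{-c_i}\bigr]\le1\ \text{ for every history},\qquad \sum_i c_i\le\tfrac12\ \text{ for every transcript}.
\]
Then $\Pr[S]\le e^\eps\Pr'[S]+\delta$ for every event $S$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

\subsection{Useful tools}

We use $\ln(1+z)\ge z-z^2$ for $z\ge-1/2$, and the standard bound $\Pr[|\chi^2_s/s-1|>\xi]\le2e^{-s\xi^2/8}$ for $\xi\in(0,1)$. A \emph{sweep cut} of $x\in\R^Q$ sorts $Q$ by the value of $x$ and splits it into a nonempty prefix and a nonempty suffix. The next lemma is Cheeger's inequality \citep[see][]{Chu97}, applied after adding self-loops.

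\begin{lemma}[Cheeger's inequality]\label{lem:cheeger}
Let $K$ be a graph on $Q$, and let $w_u\ge d_K(u)$ be positive weights. If $x\ne0$ and $\sum_uw_ux_u=0$, then some sweep cut of $x$, with lighter side $S$, satisfies
\[
\frac{|E_K(S,Q\setminus S)|}{w(S)}\le\sqrt{\frac{2\,x^\top L_Kx}{x^\top Wx}} .
\]
\end{lemma}

\subsection{$k$-means and spectral clustering}

For points $f(u)\in\R^k$ with weights $w_u>0$, the $k$-means cost of a partition $\{S_i\}$ into $k$ nonempty sets is $\sum_i\min_{c}\sum_{u\in S_i}w_u\|f(u)-c\|^2$. Let \textsc{KMeans} be a polynomial-time algorithm with approximation ratio $\APT=O(1)$ \citep{KMN04}. The following variant of the analysis of \citet{PSZ15} is also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kmeans}
Let $Y\in\R^{n\times k}$ have orthonormal columns, and let $f(u)$ be row $u$ of $W^{-1/2}Y$. Let $\{C_i\}$ be a $k$-partition and $g_i=W^{1/2}\one_{C_i}/\sqrt{w(C_i)}$. Suppose $\sum_i\|(I-YY^\top)g_i\|^2\le\rho<1/(8\APT)$. Then for some permutation $\pi$, the output of \textsc{KMeans} satisfies $w(\hat C_{\pi(i)}\triangle C_i)\le16\APT\rho\cdot w(C_i)$ for all $i$.
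\end{lemma}

\section{Stability of log-determinant optimization}\label{sec:sketch}

This section gives a static procedure, \Sketch, that estimates a Laplacian up to a small multiple of the degree matrix. Its parameters are $\xi\in(0,1/10]$, $\sigma\ge20\alpha$, an integer $s$, and $R=\lceil\xi^{-2}\ln n\rceil$.

For $Z\in\R^{n\times n}$ let $\cS(Z)=\left(\begin{smallmatrix}0&Z\\Z^\top&0\end{smallmatrix}\right)$. Its rows are indexed by two copies $u,u'$ of each vertex. Define
\[
X(Z)=\arg\max\bigl\{\langle\cS(Z),X\rangle+\sigma\ln\det X\ :\ X\succ0,\ X_{ii}=1\text{ for all }i\bigr\}.
\]
The feasible set is bounded, and the objective is strictly concave and tends to $-\infty$ at singular matrices. So the maximizer $X=X(Z)$ exists and is unique, and for some multipliers $y$,
\begin{equation}\label{eq:kkt}
\cS(Z)+\sigma X^{-1}=\Diag(y).
\end{equation}
In particular $\cS(Z)\preceq\Diag(y)$. Multiplying \eqref{eq:kkt} by $X$ and reading off the diagonal gives
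\begin{equation}\label{eq:cert}
y_u=\sigma+\sum_vZ_{uv}X_{uv'},\qquad y_{v'}=\sigma+\sum_uZ_{uv}X_{uv'}.
\end{equation}

\begin{lemma}[Stability]\label{lem:stable}
Let $\tilde Z-Z$ be plus or minus the adjacency matrix of one edge. Let $p$ and $\tilde p$ be the densities of $\cN(0,X(Z))$ and $\cN(0,X(\tilde Z))$. Then $\ln\E_{p}[(\tilde p/p)^\alpha]\le13\alpha^2/\sigma^2$.
\end{lemma}

\begin{proof}
Write $X=X(Z)$ and $\tilde X=X(\tilde Z)$. Let $1+\mu_i$ be the eigenvalues of $X^{-1/2}\tilde XX^{-1/2}$, and let $\mu=\max_i|\mu_i|$. Since $X$ has unit diagonal, every entry of $\tilde X-X$ is at most $\mu$ in absolute value. Subtract the two instances of \eqref{eq:kkt} and take the inner product with $X-\tilde X$, whose diagonal is zero:
\[
\sigma\sum_i\frac{\mu_i^2}{1+\mu_i}=\sigma\langle\tilde X^{-1}-X^{-1},X-\tilde X\rangle=\langle\cS(\tilde Z-Z),\tilde X-X\rangle\le4\mu .
\]
Hence $\mu^2\le\sum_i\mu_i^2\le4\mu(1+\mu)/\sigma$. As $\sigma\ge20$, this gives $\mu\le5/\sigma$ and then $\sum_i\mu_i^2\le25/\sigma^2$. In particular $\alpha\mu\le1/4$. Evaluating the Gaussian integral in a basis that diagonalizes both covariances,
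\[
\ln\E_p[(\tilde p/p)^\alpha]=-\frac12\sum_i\Bigl((\alpha-1)\ln(1+\mu_i)+\ln\bigl(1-(\alpha-1)\mu_i\bigr)\Bigr)\le\frac{\alpha(\alpha-1)}2\sum_i\mu_i^2 .\qedhere
\]
\end{proof}

\begin{algo}[\Sketch]\label{alg:sketch}
The input is a simple graph $B$ on $V$.
\begin{enumerate}
\item Draw $\hat d\sim\cN(d_B,(\sigma^2/s)I)$. Set $P^1_{uv}=1/n$ for all $(u,v)\in V^2$.
\item For $r=1,\dots,R$, let $X^r=X(A_B-P^r)$ and draw $s$ independent vectors $z\sim\cN(0,X^r)$. For each $(u,v)$, let $\hat X^r_{uv}$ be the average of $z_uz_{v'}$, clipped to $[-1,1]$, and set
\[
q^r_{uv}=\hat X^r_{uv}-\xi,\qquad P^{r+1}_{uv}=P^r_{uv}(1+\xi q^r_{uv}).
\]
\item With $\bar P=\frac1R\sum_{r\le R}P^r$, return $\hat d$ and $\hat L=\Diag(\hat d)-(\bar P+\bar P^\top)/2$.
\end{enumerate}
\end{algo}

\begin{lemma}[Accuracy]\label{lem:sketch}
With probability at least $1-6n^2Re^{-s\xi^2/8}$,
\begin{equation}\label{eq:sketch}
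\|\hat d-d_B\|_\infty\le\sigma\qquad\text{and}\qquad\pm(\hat L-L_B)\preceq5\xi D_B+3\sigma I .
\end{equation}
\end{lemma}

\begin{proof}
We have $4z_uz_{v'}=(z_u+z_{v'})^2-(z_u-z_{v'})^2$, and the variances of $z_u\pm z_{v'}$ sum to $4$. By the $\chi^2$ bound, $|\hat X^r_{uv}-X^r_{uv'}|\le\xi$ for all $r,u,v$, except with probability $4n^2Re^{-s\xi^2/8}$. The degree bound fails with probability at most $2ne^{-s/2}$. Assume that neither failure occurs.

Fix $(u,v)$. Write $a=(A_B)_{uv}\in\{0,1\}$, $x^r=X^r_{uv'}$, $q^r=q^r_{uv}$ and $p^r=P^r_{uv}>0$. Since $(q^r)^2\le2$, the update rule gives
\[
\xi\sum_rp^rq^r=p^{R+1}-\frac1n,\qquad \xi\sum_rq^r\le\ln(np^{R+1})+2\xi^2R .
\]
As $a\ln p^{R+1}\le p^{R+1}$, it follows that $\sum_r(a-p^r)q^r\le(a\ln n+1/n)/\xi+2a\xi R$. Moreover $0\le x^r-q^r\le2\xi$, so $(a-p^r)(x^r-q^r)\le2\xi a$. By the choice of $R$,
\[
\frac1R\sum_r(a-p^r)x^r\le5\xi a+\frac1n .
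\]
Sum this over a row or a column and use \eqref{eq:cert}. The multipliers, averaged over the $R$ rounds, satisfy $\bar y_u,\bar y_{u'}\le5\xi d_B(u)+\sigma+1$. Also $\cS(A_B-\bar P)\preceq\Diag(\bar y)$. Testing with the vectors $(x,\pm x)$ yields
\[
|x^\top(A_B-\bar P)x|\le5\xi\,x^\top D_Bx+(\sigma+1)\|x\|^2\qquad\text{for all }x\in\R^n.
\]
Adding the error of $\hat d$ proves \eqref{eq:sketch}.
\end{proof}

\section{Private sparsification and clustering for fully dynamic graphs}

\subsection{The algorithm}

We set the parameters as follows, with $R=\lceil\xi^{-2}\ln n\rceil$ as before:
\begin{gather*}
\ell=\lceil\log_2(n^2T)\rceil+2,\qquad\gamma_0=\frac\gamma3,\qquad\lambda=\frac1{(24\ell^2)^2},\qquad\xi=\frac{\gamma_0\lambda}{13},\qquad N=3\ell T(T+n),\\
s=\Bigl\lceil\frac8{\xi^2}\ln\frac{6n^2RN}\beta\Bigr\rceil,\qquad\sigma=20\alpha\sqrt{\kappa\ell^3Rs},\qquad\theta=\frac{\ell\sigma}\xi,\qquad\tau_0=\frac{7\ell^2\theta}{\gamma_0}.
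\end{gather*}
Records that are live at a common time have distinct pairs, so we regard a set of such records as a simple graph. Every operation below is carried out even when the set of records involved is empty.

\paragraph{Trackers.}
A tracker follows a shrinking set of records $K_0\supseteq K_1\supseteq\cdots$ for at most $T+n$ steps, using the binary tree method \citep{DNPR10,CSS11}. It first calls \Sketch\ on $K_0$. At step $j$ it calls \Sketch\ on $K_{j-2^i}\setminus K_j$, where $2^i$ is the largest power of two dividing $j$. The set $K_0\setminus K_j$ is a disjoint union of sketched sets, one for each nonzero binary digit of $j$. Subtracting their sketches from that of $K_0$ gives the current estimates $\hat d_K$ and $\hat L_K$.

Each record enters at most $\ell$ calls of a tracker, and each estimate combines at most $\ell$ calls. If all calls satisfy \eqref{eq:sketch}, then the current set $K$ satisfies
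\begin{equation}\label{eq:tracker}
\|\hat d_K-d_K\|_\infty\le\ell\sigma,\qquad\pm(\hat L_K-L_K)\preceq10\xi D_{K_0}+3\ell\sigma I .
\end{equation}

\paragraph{Blocks.}
A block is created from a set $B$ of live records and never receives further records.

\begin{algo}[Operations of a block]\label{alg:block}\leavevmode
\begin{itemize}
\item \textsc{Create}$(B)$. Obtain $\hat d$ from $\Sketch(B)$. Let $U=\{u:\hat d_u\ge\theta\}$, and fix the weights $w_u=\hat d_u+\sigma$ on $U$ and $w_u=0$ elsewhere. The \emph{core} $K$ consists of the records with both endpoints in $U$, and the \emph{fringe} $F$ consists of the others. Start a tracker for each. Let $\cP$ be the trivial partition of $U$.
\item \textsc{Expire}. Remove the expired records from $K$ and $F$, and advance both trackers by one step.
\item \textsc{Repair}. While some part $Q\in\cP$ supports a vector $x$ with $\sum_uw_ux_u=0$ and $x^\top\hat L_Kx<2\lambda\,x^\top Wx$, do the following.
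\begin{enumerate}
\item Among the sweep cuts of $x$ on $Q$, choose one whose lighter side $S$ minimizes $\one_S^\top\hat L_K\one_S/w(S)$.
\item Replace $Q$ by $S$ and $Q\setminus S$ in $\cP$.
\item \emph{Eject} from $K$ all records between $S$ and $Q\setminus S$, and advance the core tracker by one step.
\end{enumerate}
\item \textsc{Report}. Let $(\Pi x)_u=x_u-\sum_{v\in Q}w_vx_v/w(Q)$ for $u\in Q\in\cP$, and $(\Pi x)_u=0$ for $u\notin U$. Return $\Pi^\top\hat L_K\Pi+\Diag(\hat d_F)$.
\end{itemize}
\end{algo}

The test in \textsc{Repair} is an eigenvalue computation. All choices in it are made by a fixed rule from $\hat L_K$, $w$ and $\cP$. A block performs fewer than $n$ splits in total, so its trackers take at most $T+n$ steps.

\paragraph{Generations.}
The algorithm keeps $\ell$ generations, initially without blocks. Each block has a \emph{level}.

\begin{algo}[Private dynamic sparsification]\label{alg:main}
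At time $t$, let $J_1$ be the set of records that start at $t$, and let $2^j$ be the largest power of two dividing $t$.
\begin{enumerate}
\item For $g=1,\dots,\ell$:
\begin{enumerate}
\item Dissolve the blocks of generation $g$ with level below $j$. \textsc{Create} a block of level $j$ from $J_g$ and the live records that those blocks still held.
\item Run \textsc{Expire} on the other blocks of generation $g$.
\item Run \textsc{Repair} on all blocks of generation $g$. Let $J_{g+1}$ be the set of ejected records.
\end{enumerate}
\item Discard $J_{\ell+1}$. Let $M_t$ be the sum of the reports of all blocks.
\item By semidefinite programming, find a graph $H_t$ with weights in $[0,1]$ and $\pm(M_t-L_{H_t})\preceq\gamma_0L_{H_t}+2\tau_0I$. Output it, or output the empty graph if there is none.
\end{enumerate}
\end{algo}

Between two times with the same $j$ there is a time with a larger $j$. So a generation has at most one block per level, and hence at most $\ell$ blocks. The successive blocks of a record within a generation have increasing levels, so there are at most $\ell$ of them. Altogether $\ell T$ blocks are created, and each makes at most $3(T+n)$ calls to \Sketch. Thus there are at most $N$ calls, and the running time is polynomial. These counts hold for every outcome of the random draws.

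\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Privacy of the algorithm}

\begin{lemma}[Privacy]\label{lem:privacy}
Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP for $\kappa$-neighboring sequences.
\end{lemma}

\begin{proof}
Let the transcript consist of all vectors $\hat d$ and $z$ drawn inside \Sketch. The matrices $P^r$, the estimates, the sets $U$, the weights, the partitions, the schedule of calls and the outputs are all functions of the transcript so far. Given the transcript so far, whether a record belongs to the input of the next call depends on that record alone. Indeed, every rule that moves a record looks only at its endpoints, its time interval and the quantities just listed.

A record visits at most $\ell^2$ blocks and enters at most $\ell+1$ calls in each. So it enters at most $2\ell^3$ calls on any transcript.

Now run two $\kappa$-neighboring inputs along the same transcript. In each call the two input graphs agree outside the pair $e$, so they differ in at most one edge. They are equal unless one of them contains an exceptional record. By Lemma~\ref{lem:records}, they differ in at most $4\kappa\ell^3$ calls.

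We assign costs as in Lemma~\ref{lem:comp}. If the two graphs in a call are equal, its draws cost $0$. Otherwise each of the $Rs$ vectors $z$ costs $13\alpha^2/\sigma^2$, by Lemma~\ref{lem:stable}. The two means of $\hat d$ are at distance $\sqrt2$, so this draw costs $\alpha(\alpha-1)s/\sigma^2$. The total is at most
\[
4\kappa\ell^3\cdot\frac{14\alpha^2Rs}{\sigma^2}=\frac{56}{400}<\frac12 .\qedhere
\]
\end{proof}

\paragraph{Utility of the algorithm}
Lemma~\ref{lem:sketch} applies to each call conditionally on the past. By the choice of $s$, all calls satisfy \eqref{eq:sketch} with probability at least $1-\beta$. We assume this from now on.

Consider a block created from $B$. Since $\theta\ge3\sigma$,
\begin{equation}\label{eq:weights}
\max\{\theta,d_B(u)\}\le w_u\le2d_B(u)\quad(u\in U),\qquad d_B(u)\le2\theta\quad(u\notin U).
\end{equation}
As $3\ell\sigma=3\xi\theta$ and $13\xi=\gamma_0\lambda$, inequality \eqref{eq:tracker} gives, after every step of the core tracker,
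\begin{equation}\label{eq:core}
|x^\top(\hat L_K-L_K)x|\le\gamma_0\lambda\,x^\top Wx\qquad\text{for all $x$ supported on }U.
\end{equation}
Note also that every core record has both endpoints in one part of $\cP$.

\begin{lemma}[Few records are ejected]\label{lem:eject}
A block created from $B$ ejects at most $|B|/(2\ell)$ records during its lifetime.
\end{lemma}

\begin{proof}
Consider a split of $Q$ caused by a vector $x$. By \eqref{eq:core}, $x^\top L_Kx\le3\lambda\,x^\top Wx$. By Lemma~\ref{lem:cheeger}, some sweep cut has $\one_S^\top L_K\one_S/w(S)\le\sqrt{6\lambda}$. By \eqref{eq:core} again, this ratio is estimated within $\lambda$ for every $S\subseteq Q$. So the chosen cut ejects at most $(\sqrt{6\lambda}+2\lambda)w(S)\le3\sqrt\lambda\,w(S)$ records.

Each time a vertex lies on the lighter side, the weight of its part is at least halved. By \eqref{eq:weights}, this weight is between $\theta\ge2$ and $w(U)\le4|B|\le2n^2$. So a vertex is on the lighter side at most $\ell$ times. The number of ejected records is therefore at most $3\sqrt\lambda\cdot\ell\cdot4|B|=|B|/(2\ell)$.
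\end{proof}

\begin{lemma}[No record is lost]\label{lem:lost}
After step 1 at any time $t$, the records held by the blocks partition the edge set of $G_t$.
\end{lemma}

\begin{proof}
Let $m_g$ be the number of records that enter generation $g$ during the whole run, and let $m_{\ell+1}$ be the number discarded. Each record joins at most $\ell$ blocks of a generation, so the initial sizes of all blocks of generation $g$ sum to at most $\ell m_g$. Lemma~\ref{lem:eject} gives $m_{g+1}\le m_g/2$. Since $m_1\le n^2T<2^\ell$, we get $m_{\ell+1}=0$. So after step 1 every live record is in exactly one block, and all expired records have been removed.
\end{proof}

\begin{lemma}[Accuracy of a block]\label{lem:block}
After \textsc{Repair}, the report $M$ of a block with core $K$ and fringe $F$ satisfies
\[
\pm(M-L_{K\cup F})\preceq\gamma_0L_{K\cup F}+(7\theta/\gamma_0)I .
\]
\end{lemma}

\begin{proof}
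Let $x\in\R^n$ and $y=\Pi x$. Core records lie inside parts, so $x^\top L_Kx=y^\top L_Ky=\sum_{Q\in\cP}y_Q^\top L_Ky_Q$, where $y_Q$ is the restriction of $y$ to $Q$. Each $y_Q$ has weighted mean zero. Since \textsc{Repair} has stopped, \eqref{eq:core} gives $y_Q^\top L_Ky_Q\ge\lambda\,y_Q^\top Wy_Q$. Therefore
\[
|x^\top(\Pi^\top\hat L_K\Pi-L_K)x|=|y^\top(\hat L_K-L_K)y|\le\gamma_0\lambda\,y^\top Wy\le\gamma_0\,x^\top L_Kx .
\]

A fringe record $\{u,v\}$ has an endpoint $v\notin U$. It contributes $2x_ux_v$ to $x^\top(D_F-L_F)x$, and
\[
2|x_ux_v|\le2|x_u-x_v||x_v|+2x_v^2\le\gamma_0(x_u-x_v)^2+\frac3{\gamma_0}x_v^2 .
\]
By \eqref{eq:weights}, each $v\notin U$ lies in at most $2\theta$ records of the block. Hence $\pm(D_F-L_F)\preceq\gamma_0L_F+(6\theta/\gamma_0)I$. Finally, $\|\hat d_F-d_F\|_\infty\le\ell\sigma\le\theta$ by \eqref{eq:tracker}. Adding the three errors proves the lemma.
\end{proof}

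\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy is Lemma~\ref{lem:privacy}. At most $\ell^2$ blocks exist at any time, so Lemmas~\ref{lem:lost} and~\ref{lem:block} give $\pm(M_t-L_{G_t})\preceq\gamma_0L_{G_t}+\tau_0I$. Thus $G_t$ itself is feasible in step 3, and the output satisfies
\[
(1-\gamma_0)L_{H_t}\preceq(1+\gamma_0)L_{G_t}+3\tau_0I,\qquad(1+\gamma_0)L_{H_t}\succeq(1-\gamma_0)L_{G_t}-3\tau_0I .
\]
As $\gamma_0=\gamma/3\le1/3$, this implies \eqref{eq:main} with $\tau=5\tau_0$.

Put $\Lambda=\log(nT/(\gamma\beta))$. Then $\ell=O(\Lambda)$, $1/\xi=O(\Lambda^4/\gamma)$ and $R,s=O(\Lambda/\xi^2)$. So $\sigma=O(\alpha\sqrt\kappa\,\Lambda^{5/2}/\xi^2)$, and
\[
\tau=O\Bigl(\frac{\ell^3\sigma}{\xi\gamma}\Bigr)=O\Bigl(\frac{\alpha\sqrt\kappa\,\Lambda^{35/2}}{\gamma^4}\Bigr),\qquad\text{where }\alpha=O\bigl(\eps^{-1}\log(1/\delta)\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cluster}}

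Run Algorithm~\ref{alg:main} with $\gamma=1/2$. At time $t$, let $L'=2L_{H_t}+4\tau I$ and $w_u=L'_{uu}$. Let the columns of $Y$ be orthonormal eigenvectors for the $k$ smallest eigenvalues of $\mathcal L=W^{-1/2}L'W^{-1/2}$. Apply \textsc{KMeans} to the rows of $W^{-1/2}Y$ with weights $w$. This uses only $H_t$, so privacy is unchanged.

Assume \eqref{eq:main}, and let $G=G_t$ satisfy the hypothesis. Then
\[
L_G+2\tau I\preceq L'\preceq3(L_G+2\tau I),\qquad d_G(u)+2\tau\le w_u\le3(d_G(u)+2\tau).
\]
Suppose $\sum_{u\in C_i}d_G(u)x_u=0$ for every $i$. Apply Lemma~\ref{lem:cheeger} inside each cluster, to the vertices of positive degree and with weights $d_G$. This gives $x^\top L_Gx\ge\frac12\phiin^2\,x^\top D_Gx$, and hence $x^\top L'x\ge\frac16\phiin^2\,x^\top Wx$. These vectors $x$ form a subspace of codimension at most $k$. So every eigenvalue of $\mathcal L$ after the first $k$ is at least $\phiin^2/6$.

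The vectors $g_i$ of Lemma~\ref{lem:kmeans} satisfy $g_i^\top\mathcal Lg_i=\one_{C_i}^\top L'\one_{C_i}/w(C_i)\le3\phiout+6\tau/d$. Since $\mathcal L\succeq0$, we get $\sum_i\|(I-YY^\top)g_i\|^2\le36\zeta$. Take $c_0=1/(300\APT)$. Then Lemma~\ref{lem:kmeans} applies. Also $\tau\le d$, so $w(C_i)\le9\vol_G(C_i)$. Therefore
\[
\vol_G(\hat C_{\pi(i)}\triangle C_i)\le w(\hat C_{\pi(i)}\triangle C_i)=O(\zeta)\cdot\vol_G(C_i),
\]
as claimed.\qed

\section{Private counting queries for fully dynamic data}

We now prove Theorem~\ref{thm:queries}. Each generation runs multiplicative weights. A potential argument bounds the average number of updates that involve a record, and records far above the average are ejected.

\subsection{The algorithm}

Assume $|\cX|\ge2$. In this section we set
\begin{gather*}
\eta=\frac\gamma2,\qquad\ell=\lceil\log_2(|\cX|T)\rceil+1,\qquad b=\Bigl\lceil\frac{2\ln|\cX|}{\eta^2}\Bigr\rceil,\qquad\nu=\frac1{20\alpha\sqrt{\kappa\ell b}},\\
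R=\Bigl\lceil\frac{|\cX|T\ln|\cX|}\eta\Bigr\rceil+1,\qquad s=\Bigl\lceil\log_2\frac{2\ell TR}\beta\Bigr\rceil,\qquad\theta=2+\frac1\nu\ln\frac{2|\cQ|s\ell TR}\beta .
\end{gather*}
Each of $\ell$ generations holds a set $D$ of live records and a function $h:\cX\to[1/|\cX|,1]$. Initially $D$ is empty and $h\equiv1/|\cX|$. Write $D(q)$ for the number of records of $D$ whose element lies in $q$. Each $q\in\cQ$ has an \emph{up test} with score $(1-2\eta)D(q)-h(q)$ and a \emph{down test} with score $h(q)-(1+2\eta)D(q)$.

When a test is run, it \emph{fires} with probability $\frac12\min\{1,e^{\nu(\text{score}-\theta)}\}$. If it fires, we multiply $h$ on $q$ by $1+\eta$ (up) or $1-\eta$ (down), and clip $h$ to $[1/|\cX|,1]$. We also \emph{charge} one unit to every record of $D$ in $q$. A record that has been charged $b$ times in this generation is ejected to the next one, or discarded if this is the last.

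At time $t$, new records enter the first generation, and the generations are processed in order. Each removes its expired records and then performs \emph{rounds}. A round runs every test $s$ times. The generation stops after the first round in which nothing fires, or after $R$ rounds. The output $h_t$ is the sum of the $\ell$ functions $h$.

\subsection{Proof of Theorem~\ref{thm:queries}}

\paragraph{Privacy of the algorithm}
The transcript is the sequence of test outcomes. It determines every $h$, and given the transcript, the route of a record depends on that record alone. Run two $\kappa$-neighboring inputs along the same transcript. The two scores of a test differ by at most $2$. They are equal unless, in one of the runs, the generation holds an exceptional record in $q$.

As in \citet{CL23}, we pay only when such a test fires. Let $p,p'\le1/2$ be its two firing probabilities, so that $e^{-2\nu}\le p/p'\le e^{2\nu}$. The likelihood ratio $z$ of either outcome satisfies $|z-1|\le3\nu\le1/\alpha$. Hence $z^\alpha\le e^{\alpha(z-1)}\le1+\alpha(z-1)+\alpha^2(z-1)^2$, and
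\[
\E_{p'}[z^\alpha]\le1+\alpha^2\frac{(p-p')^2}{p'(1-p')}\le1+18\alpha^2\nu^2p' .
\]
The firing outcome contributes at least $p'/2$ to this expectation. Give it the cost $c=72\alpha^2\nu^2\le1$, and give the other outcome cost $0$. Since $1-e^{-c}\ge c/2$, the first condition of Lemma~\ref{lem:comp} holds. Every firing with positive cost charges an exceptional record, so there are at most $2\kappa\ell b$ of them. The total cost is at most $144/400<1/2$, and the algorithm is $(\eps,\delta)$-DP.

\paragraph{Utility of the algorithm}
There are at most $\ell TR$ rounds. By the choice of $\theta$, with probability at least $1-\beta/2$ no test fires with a score below $2$. By the choice of $s$, with probability at least $1-\beta/2$ every round that begins with some score at least $\theta$ contains a firing. Assume both events.

Fix a generation, and let $m\le|\cX|T$ be the number of records that ever enter it. Define
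\[
\Psi=\sum_{x\in\cX}h(x)+\sum_{x\in D}\ln\frac1{h(x)} .
\]
Initially $\Psi=1$, and always $\Psi\ge1$. An arrival raises $\Psi$ by at most $\ln|\cX|$. An expiry or an ejection does not raise it. Clipping at $1$ does not raise it either, and clipping at $1/|\cX|$ raises it by at most $\eta$ per update. So an up update and a down update change $\Psi$ by at most
\[
\eta h(q)-(\eta-\eta^2)D(q)\qquad\text{and}\qquad-\eta h(q)+(\eta+\eta^2)D(q)+\eta,
\]
respectively. As the score is at least $2$, the change is at most $-\eta-\eta^2D(q)$ in both cases. Thus
\[
\sum_{\text{firings}}\bigl(\eta+\eta^2D(q)\bigr)\le m\ln|\cX| .
\]

This has two consequences. First, the total charge is at most $m\eta^{-2}\ln|\cX|$, so at most $m/2$ records are ejected. Since $2^\ell>|\cX|T$, no record is ever discarded. Second, the generation has fewer than $R$ firings, so at every time it stops after a round without one. At that point all scores are below $\theta$, and so $|h(q)-D(q)|\le\gamma D(q)+\theta$ for all $q$. Summing over the generations gives the error $\gamma|D_t\cap q|+\ell\theta$. Finally $\ell=O(\Lambda)$ and $\theta=O(\alpha\sqrt\kappa\,\gamma^{-1}\Lambda(\Lambda+\log|\cQ|))$.\qed

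\section{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use a fingerprinting argument \citep{BUV14,DSSUV15}. Let $m=\lceil20\tau\rceil$. We may assume $m\le n-1$. Choose distinct vertices $v_0,\dots,v_m$.

For each $t\le\kappa$, draw $p_t\in[0.1,0.9]$ independently with density $1/(2\ln9\cdot p(1-p))$. Then draw independent bits $x_{1t},\dots,x_{mt}$ with mean $p_t$. Let $G_t=\{\{v_0,v_i\}:x_{it}=1\}$, and let $G_t=G_\kappa$ for $t>\kappa$. Changing one row $(x_{it})_{t\le\kappa}$ gives a $\kappa$-neighboring sequence.

Let $f_t=\min\{1,d_{H_t}(v_0)/m\}$ and $g_t(p)=\E[f_t\mid p_t=p]$. Test \eqref{eq:main} with the indicator of $v_0$. Both $\tau/m$ and the failure probability are at most $1/20$, so $g_t(0.9)\ge0.35$ and $g_t(0.1)\le0.25$. Differentiating the law of the bits gives $\E[f_t\sum_i(x_{it}-p)\mid p_t=p]=p(1-p)g_t'(p)$. Hence the variables $Z_i=\sum_{t\le\kappa}f_t(x_{it}-p_t)$ satisfy
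\[
\sum_i\E Z_i=\sum_{t\le\kappa}\frac{g_t(0.9)-g_t(0.1)}{2\ln9}\ge\frac\kappa{44}.
\]

Let $Z_i'=\sum_{t\le\kappa}f_t'(x_{it}-p_t)$, where $f'_t$ is computed from the input with row $i$ resampled. Given $(p_t)$, the original row is independent of $(f_t')$. So $\E Z_i'=0$ and $\E|Z_i'|\le\sqrt\kappa/2$. Both $Z_i$ and $Z_i'$ lie in $[-\kappa,\kappa]$. Applying differential privacy to their positive and negative parts, and using $e^\eps-1\le2\eps$, we get
\[
\E Z_i\le\E Z_i'+2\eps\,\E|Z_i'|+2\delta\kappa\le\eps\sqrt\kappa+2\delta\kappa .
\]
Summing over $i$ gives $\kappa/44\le m\eps\sqrt\kappa+\kappa/100$. Therefore $m\ge\sqrt\kappa/(80\eps)$.
\end{proof}

\appendix
\section{Deferred proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:records}]
Let $\Delta_t=\one[e\in G_t]-\one[e\in G_t']$, and let $(e,[a,b])$ be a record of the first input. Then $\Delta_{a-1}\le0\le\Delta_a$. If $\Delta$ is constant on $[a-1,\min\{b+1,T\}]$, it is therefore zero there, and the record belongs to both inputs. So an exceptional record has $\Delta_t\ne\Delta_{t-1}$ for some $t\in[a,b+1]$. These intervals are disjoint for distinct records of $e$ in one input. Hence the first input has at most $\kappa$ exceptional records, and by symmetry so does the second.
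\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Pad the transcript to a fixed length with dummy symbols of cost $0$, and let $Z=\prod_ip_i/p_i'$. Conditioning on one step at a time gives $\E'[Z^\alpha e^{-\sum_ic_i}]\le1$. So $\E[Z^{\alpha-1}]=\E'[Z^\alpha]\le e^{1/2}$. By Markov's inequality, $\Pr[Z>e^\eps]\le e^{1/2}\delta^2\le\delta$. Finally, $\Pr[S,\,Z\le e^\eps]\le e^\eps\Pr'[S]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kmeans}]
For a $k$-partition $\{S_i\}$, let $\Gamma_S$ be the orthogonal projection onto the span of the vectors $W^{1/2}\one_{S_i}$. Its $k$-means cost is
\[
\|(I-\Gamma_S)Y\|_F^2=k-\langle\Gamma_S,YY^\top\rangle=\tfrac12\|\Gamma_S-YY^\top\|_F^2 .
\]
For $\{C_i\}$ this equals $\sum_i\|(I-YY^\top)g_i\|^2\le\rho$, so for $\{\hat C_j\}$ it is at most $\APT\rho$. Let $p_{ij}=w(C_i\cap\hat C_j)/w(C_i)$ and $r_{ij}=w(C_i\cap\hat C_j)/w(\hat C_j)$. By the triangle inequality,
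\[
\sum_{i,j}p_{ij}(1-r_{ij})=\tfrac12\|\Gamma_C-\Gamma_{\hat C}\|_F^2\le\rho':=4\APT\rho<\tfrac12 .
\]
Since $\sum_jp_{ij}=1$, each $i$ has an index $\pi(i)$ with $r_{i\pi(i)}\ge1-\rho'$. Since $\sum_ir_{ij}=1$, the map $\pi$ is a permutation, and $r_{ij}<1/2$ for $j\ne\pi(i)$. Therefore $w(C_i\setminus\hat C_{\pi(i)})\le2\rho'w(C_i)$. Also $w(\hat C_{\pi(i)}\setminus C_i)\le\frac{\rho'}{1-\rho'}w(C_i)\le2\rho'w(C_i)$. Adding the two bounds proves the lemma.
\end{proof}

\end{document}
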